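\documentclass[a4paper,12pt]{article}
\usepackage{amsfonts}
\usepackage{amsmath}
\newtheorem{theorem}{Theorem}
\newcommand{\ep}{\varepsilon}
\newcommand{\cof}{\operatorname{cof}}

\begin{document}

\title{The mass spectrum of $z=3$ Lifshitz black holes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Massive 3D gravity has an exact Lifshitz black hole with dynamical exponent $z=3$ and mass $M=\eta\, r_+^4/(G\ell^4)$, with $\eta=-1/4$. We prove that the same theory has infinitely many other static black holes with the same power-law fall-off and no logarithmic terms. We obtain a mass formula that covers all of them. The coefficient $\eta$ takes infinitely many values, which approach $-1/4$ from below with asymptotic ratio $e^{-4\pi/\sqrt5}$. We also find in closed form the leading difference between the masses of the new black holes and of the exact one at equal entropy. For the sign of the action that makes masses positive, the exact solution is the lighter one.
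\end{abstract}

\section{Introduction}

Two-dimensional systems with anisotropic scale invariance are described holographically by the Lifshitz metrics \cite{Kachru}
\begin{equation}
ds^2=-\frac{r^{2z}}{\ell^{2z}}\,dt^2+\frac{\ell^2}{r^2}\,dr^2+r^2d\varphi^2 ,\label{lif}
\end{equation}
and their thermal states by black holes that approach (\ref{lif}) at large $r$. We give $\varphi$ period $2\pi$. The simplest vacuum example belongs to the parity-even massive gravity of \cite{NMG}. It has $z=3$ and reads \cite{AGGH}
\begin{equation}
ds^2=-\frac{r^4(r^2-r_+^2)}{\ell^6}\,dt^2+\frac{\ell^2dr^2}{r^2-r_+^2}+r^2d\varphi^2 .\label{exact}
\end{equation}
Scaling fixes the mass of a $z=3$ black hole of horizon radius $r_+$ up to a pure number,
\begin{equation}
M=\eta\,\frac{r_+^4}{G\ell^4}.\label{eta}
\end{equation}

The value of $\eta$ for (\ref{exact}) was long disputed. Dimensional reduction gave $1/16$ \cite{Myung}, and an extension of the Abbott--Deser--Tekin charges gave $7/8$ \cite{DS}. The first law \cite{Cai}, the boundary stress tensor \cite{HT} and the Euclidean action \cite{GTT} gave $-1/4$, up to the overall sign of the action. Giribet and Lavia \cite{GL} confirmed $\eta=-1/4$ by evaluating the covariant charge at the horizon.

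These computations all concern the single metric (\ref{exact}). They determine the static black hole spectrum only if no other black hole obeys the same boundary conditions. The strongest result we know in this direction is that of Ay\'on-Beato, Hassa\"{\i}ne and Ju\'arez-Aubry \cite{AHJ}, who proved uniqueness among Kerr--Schild metrics. Here we show that uniqueness fails outside that class, and we compute the resulting masses.

We set $\ell=\hbar=1$ and impose the fall-off
\begin{equation}
g^{rr}=r^2\Big(1-\frac{v}{r^2}-\frac{\mu}{r^4}+\dots\Big),\qquad
-g_{tt}=r^6\Big(1-\frac{v}{r^2}-\frac{5\mu}{6r^4}+\dots\Big),\label{falloff}
\end{equation}
with $g_{\varphi\varphi}=r^2$, where both brackets are convergent power series in $r^{-2}$. The metric (\ref{exact}) has $v=r_+^2$ and $\mu=0$. Its mass as a function of its entropy is $M_{\rm ex}(S)=-(GS/2\pi)^4/(4G)$.

\begin{theorem}
Consider massive 3D gravity with the couplings for which (\ref{exact}) is a solution.
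\begin{enumerate}
\item[(i)] There is a sequence $\ep_n=\ep_*e^{-2\pi n/\sqrt5}(1+o(1))$, with $\ep_*>0$, such that for every $n$ and every $r_+>0$ there is a static, circularly symmetric black hole of radius $r_+$ obeying (\ref{falloff}). Its exterior is regular. Its horizon is analytic and non-degenerate, and there $R=-6-8\ep_n-4\sqrt{9+\ep_n^2}$. These black holes are therefore isometric neither to each other nor to (\ref{exact}).
\item[(ii)] Every static, circularly symmetric black hole with a non-degenerate horizon and the fall-off (\ref{falloff}) satisfies $\delta M=T\delta S$, with
\begin{equation}
M=-\frac{3v^2+4\mu}{12G}=\frac14TS .\label{mass}
\end{equation}
\item[(iii)] As $n\to\infty$, the black holes in (i) have
\begin{align}
\eta_n&=-\frac14-\frac{\ep_n^2}{12}+O(\ep_n^4),\label{etan}\\
\frac{M}{M_{\rm ex}(S)}&=1+\frac{2\coth(\pi\sqrt5/2)}{81\sqrt5\,\pi}\,\frac{\mu^2}{v^4}\,\big(1+o(1)\big),\label{split}
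\end{align}
where $\mu/v^2=(-1)^n\mu_*\,\ep_n^{5/2}(1+o(1))$ and $\mu_*\neq0$.
\end{enumerate}
\end{theorem}

The mechanism is that the field equations degenerate at the horizon of (\ref{exact}). Nearby black holes develop a thin layer at the horizon, out of which they spiral toward (\ref{exact}). The coefficient of a logarithmic term at infinity then changes sign infinitely many times. Spirals of this type are known from the Gelfand problem \cite{JL} and from branes near a black hole horizon \cite{Frolov}, and we borrow the matching strategy from those problems. There the limiting solution is singular, whereas here it is a smooth black hole. The relation $M=TS/(z+1)$, and its derivation from a scaling charge, are also known \cite{BT,Hyun}.

\section{Massive 3D gravity}

The action is \cite{NMG}
\begin{equation}
I=\frac1{16\pi G}\int d^3x\sqrt{-g}\,\Big[R-2\lambda-\frac1{m^2}\Big(R_{\mu\nu}R^{\mu\nu}-\frac38R^2\Big)\Big],
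\end{equation}
and (\ref{exact}) requires $m^2=-1/2$ and $\lambda=-13/2$. The field equations are $G_{\mu\nu}+\lambda g_{\mu\nu}-K_{\mu\nu}/(2m^2)=0$. Let $\mathcal S_{\mu\nu}=R_{\mu\nu}-\frac14Rg_{\mu\nu}$ be the Schouten tensor. After commuting derivatives, the usual expression for $K_{\mu\nu}$ becomes
\[
K_{\mu\nu}=2\nabla^\sigma(\nabla_\sigma\mathcal S_{\mu\nu}-\nabla_\mu\mathcal S_{\sigma\nu})-2(\cof\mathcal S)_{\mu\nu}.
\]
Here $\cof$ is the cofactor tensor: each eigenvalue is replaced by the product of the other two. The tensor $\Sigma_{\mu\nu}=\mathcal S_{\mu\nu}+\frac12g_{\mu\nu}$ has $(\cof\Sigma)_{\mu\nu}=(\cof\mathcal S)_{\mu\nu}-\frac12G_{\mu\nu}+\frac14g_{\mu\nu}$. For our couplings the field equations are thus
\begin{equation}
\nabla^\sigma(\nabla_\sigma\Sigma_{\mu\nu}-\nabla_\mu\Sigma_{\sigma\nu})=(\cof\Sigma)_{\mu\nu}+3g_{\mu\nu}.\label{eom}
\end{equation}

Take $ds^2=-a(\rho)^2dt^2+d\rho^2+b(\rho)^2d\varphi^2$, and write $H=a'/a$ and $x=b'/b$. Define $\alpha,\beta,p$ by
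\begin{equation}
G^t_t=\frac{b''}{b}=1+\alpha,\quad G^\rho_\rho=Hx=1+\beta,\quad G^\varphi_\varphi=\frac{a''}{a}=1+\alpha+\beta+2p .\label{G}
\end{equation}
In the order $(t,\rho,\varphi)$, this gives $\Sigma^\mu_\nu=\mathrm{diag}(-p-\beta,\,-p-\alpha,\,p)$. The scalar curvature is $R=-6-4(\alpha+\beta+p)$. The Cotton tensor has one independent component,
\begin{equation}
w=-p'-x(2p+\alpha),\label{w}
\end{equation}
and the left side of (\ref{eom}) is $\mathrm{diag}\big(w'+xw,\ (H-x)w,\ -w'-Hw\big)$. The $tt$ component, the $\rho\rho$ component and the trace of (\ref{eom}) are
\begin{equation}
w'+xw=3-p(p+\alpha),\quad (H-x)w=3-p(p+\beta),\quad \alpha\beta=p^2-9 .\label{static}
\end{equation}

Now use $r=b$ as the coordinate, and set $u=x^2$, $P=p-3$ and $W=6+w/x$. The metric becomes
\begin{equation}
ds^2=-r^2uN^2dt^2+\frac{dr^2}{r^2u}+r^2d\varphi^2 .
\end{equation}
With a dot for $r\,d/dr$, equations (\ref{G})--(\ref{static}) give the autonomous system
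\begin{equation}
\begin{split}
\dot u&=2(1+\alpha-u),\\
\dot P&=-(W+2P+\alpha),\\
u\dot W&=(3-P-W)\alpha-W-P(6+P),
\end{split}\label{sys}
\end{equation}
where
\begin{equation}
\beta=\frac{6u+(1-u)W+P(6+P)}{3-P-W},\quad \alpha=\frac{P(6+P)}{\beta},\quad \frac{\dot N}{N}=\frac{\beta-\alpha}{u}.\label{alg}
\end{equation}

Conversely, a solution of (\ref{sys})--(\ref{alg}) with $u>0$, $\beta\ne0$ and $P+W\neq3$ solves (\ref{eom}). The only relation left to check is the last one in (\ref{G}). Put $\Delta=a''/a-(1+\alpha+\beta+2p)$. Then
\begin{equation}
\beta'=x\Delta+x(2p+\alpha)+H(\alpha-\beta),\qquad (H-x)'=\Delta+\beta+2p-H^2+x^2 .\label{bianchi}
\end{equation}
Differentiating the second equation of (\ref{static}), and using (\ref{w}), (\ref{static}) and (\ref{bianchi}), leaves $(w+xp)\Delta=0$. Since $w+xp=-x(3-P-W)\neq0$, we have $\Delta=0$.

\section{Lifshitz black holes}

The line $P=W=0$ is invariant under (\ref{sys}). On it $\alpha=0$, $\beta=2u$, $u=1-r_+^2/r^2$ and $N=r^2$, which is the black hole (\ref{exact}). The line ends at the fixed point $(u,P,W)=(1,0,0)$, the Lifshitz vacuum.

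At a regular horizon $u=0$ and $\alpha=\beta$. We call this common value $\ep$ and take the root $p=\sqrt{9+\ep^2}$ of (\ref{static}). The solution (\ref{exact}) has $\ep=0$, where the expression for $\alpha$ in (\ref{alg}) is indeterminate. We will follow the solutions with small $\ep>0$ from the horizon to infinity.

\paragraph{The horizon.}
Use $u$ as the independent variable and rescale
\[
u=\ep s,\qquad P=\ep^2\hat P,\qquad (W,\alpha,\beta)=\ep\,(\hat W,\hat\alpha,\hat\beta).
\]
The system becomes
\begin{equation}
\begin{split}
2(1+\ep\hat\alpha-\ep s)\,\partial_s\hat P&=-(\hat W+\hat\alpha+2\ep\hat P),\\
2(1+\ep\hat\alpha-\ep s)\,s\,\partial_s\hat W&=(3-\ep\hat W-\ep^2\hat P)\hat\alpha-\hat W-\ep\hat P(6+\ep^2\hat P),
\end{split}\label{hat}
\end{equation}
with
\[
\hat\beta=\frac{6s+(1-\ep s)\hat W+\ep\hat P(6+\ep^2\hat P)}{3-\ep\hat W-\ep^2\hat P},\qquad
\hat\alpha=\frac{\hat P(6+\ep^2\hat P)}{\hat\beta}.
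\]
The horizon conditions $\hat\alpha(0)=\hat\beta(0)=1$ amount to
\[
\hat P(0)=\frac1{3+\sqrt{9+\ep^2}},\qquad \hat W(0)=\frac{6-\ep-\sqrt{9+\ep^2}}{1+\ep}.
\]
All these expressions are analytic at $\ep=0$.

We use the Briot--Bouquet theorem \cite{GT}. Let $f(s,Y,\ep)$ and $Y_0(\ep)$ be analytic, with $f(0,Y_0(\ep),\ep)=0$, and suppose that no eigenvalue of $\partial_Yf(0,Y_0(0),0)$ is a positive integer. Then $s\partial_sY=f$ has a unique analytic solution with $Y(0)=Y_0(\ep)$, and it is jointly analytic in $(s,\ep)$ near the origin. For (\ref{hat}), with its first equation multiplied by $s$, the eigenvalues are $0$ and $-1$. The theorem therefore applies.

For $\ep>0$ this solution has a regular, non-degenerate horizon. Indeed, $\dot u=2(1+\ep)$ at $u=0$, so $u$ is analytic in $r$ with a simple zero $r_+$. The ratio $(\beta-\alpha)/u$ is analytic as well, so $N$ is analytic and positive. The metric then extends analytically in ingoing null coordinates.

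\paragraph{The near-horizon layer.}
At $\ep=0$ we have $\hat\beta=2s+\hat W/3$ and $\hat\alpha=6\hat P/\hat\beta$. Equations (\ref{hat}) give, in turn,
\[
2s\,\partial_s\hat\beta=\hat\alpha-\hat\beta+6s,\qquad
\partial_s(s\hat\beta^2)=6\hat P+6s\hat\beta,\qquad
\partial_s^2(s\hat\beta^2)=36s-6\hat\beta .
\]
With $\sigma=\ln s$ and $Z=(\hat\beta/2s)^2$, the last equation reads
\begin{equation}
Z_{\sigma\sigma}+5Z_\sigma+6Z+3\sqrt Z-9=0 ,\label{Z}
\end{equation}
as long as $\hat\beta>0$. The key observation is that (\ref{Z}) can be written as
\begin{equation}
\partial_\sigma^2\big(e^{5\sigma/2}Z\big)=\tfrac14e^{5\sigma/2}\big(\sqrt Z-6\big)^2\ \geq\ 0 .
\end{equation}
The function $e^{5\sigma/2}Z=\sqrt s\,\hat\beta^2/4$ is positive and increasing for small $s$. By convexity it stays so. Hence $\hat\beta$ never reaches zero.

Next, the derivative of $\frac12Z_\sigma^2+3Z^2+2Z^{3/2}-9Z$ is $-5Z_\sigma^2$. So the solution exists for all $\sigma$. As $\sigma\to\infty$, both $Z$ and $Z_\sigma$ stay bounded and $Z_\sigma$ is square integrable. By (\ref{Z}), $Z_{\sigma\sigma}$ is then bounded and uniformly continuous. It follows that $Z_\sigma\to0$ and $Z_{\sigma\sigma}\to0$, and so $Z\to1$.

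Introduce the vector
\[
X=(P/u^2,\ W/u)=(\hat P/s^2,\ \hat W/s).
\]
For the $\ep=0$ solution it equals $X^0=\big(\frac23(Z_\sigma+3Z-3\sqrt Z),\ 6\sqrt Z-6\big)$. We have shown that $X^0(s)\to0$ as $s\to\infty$. Clearly $X^0$ is not identically zero.

\paragraph{Leaving the layer.}
In terms of $X$, the system takes the form $u\,\partial_uX=F(u,X)$, which does not contain $\ep$. The function $F$ is analytic near $[0,\frac12]\times\{0\}$, and $F(u,0)=0$. The limit $X^0$ solves $s\,\partial_sX=F(0,X)$. The Jacobian at the origin is
\begin{equation}
A=\partial_XF(0,0)=\frac12\begin{pmatrix}-7&-1\\ 9&-3\end{pmatrix},
\end{equation}
with eigenvalues $-\nu$ and $-\bar\nu$, where $\nu=(5+i\sqrt5)/2$. They do not differ by an integer. The equation linearized about $X=0$ therefore has a fundamental matrix $\Phi(u)=E(u)\,u^A$, with $E$ analytic and invertible on $[0,\frac12]$ and $E(0)=1$.

Write $X=E(u)\,s^AV=\Phi(u)\,\ep^{-A}V$. The matrix $s^{5/2}s^A$ and its inverse are bounded. While $|X|$ is small, we thus have
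\begin{equation}
|X|\leq c\,s^{-5/2}|V|,\qquad |s\,\partial_sV|\leq c\,|X|\,|V|,\label{est}
\end{equation}
with $c$ independent of $\ep$.

For $\ep=0$, the solution $X^0$ tends to a hyperbolic sink and so decays like a power of $s$. Hence $\int^\infty|X^0|\,ds/s$ is finite. By (\ref{est}), $V^0=s^{-A}X^0$ has a limit $V_*$, and $\ln|V^0|$ stays bounded, so $V_*\neq0$.

For $\ep>0$, fix a large $s_0$. On $[0,s_0]$ the solution of (\ref{hat}) depends analytically on $\ep$ near $\ep=0$, because $\hat\beta>0$ there. So $V(s_0)\to V^0(s_0)$ as $\ep\to0$. For $s\geq s_0$, and as long as $|V|\leq2|V_*|$, the bounds (\ref{est}) show that $X$ is small and that $|V(s)-V(s_0)|=O(s_0^{-5/2})$ uniformly in $\ep$. For large $s_0$ and small $\ep$, the inequality $|V|\le2|V_*|$ therefore persists, and the solution reaches $u=1/2$. Taking $\ep\to0$ and then $s_0\to\infty$ shows that $V\to V_*$ at $u=1/2$.

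The derivative $\ep\,\partial_\ep X$, taken at fixed $u$, obeys the variational equation. Writing it as $E(u)s^A\tilde V$, we get $|s\,\partial_s\tilde V|\leq c|X||\tilde V|$. At $s=s_0$ this derivative tends to $-s\,\partial_sX^0=-AX^0+O(|X^0|^2)$. The same argument then gives $\tilde V\to-AV_*$. Altogether, at $u=1/2$,
\begin{equation}
X=\Phi\,\ep^{-A}\big(V_*+o(1)\big),\qquad \ep\,\partial_\ep X=\Phi\,\ep^{-A}\big(-AV_*+o(1)\big).\label{spiral}
\end{equation}
This is a logarithmic spiral of size $\ep^{5/2}$. The estimates also show that
\begin{equation}
\alpha=O(\ep)\quad\text{uniformly on }0\leq u\leq\tfrac12 ,\label{small}
\end{equation}
because $|\alpha|\leq c'u|X|=O(\ep s^{-3/2})$ for $s\geq s_0$.

\paragraph{Large $r$.}
Let $U=1-u$, $j=P+W$ and $\psi=3P+W$. Linearized at the vacuum, (\ref{sys}) reads
\[
\dot U=-2U+3j-3\psi,\qquad \dot j=-2j,\qquad \dot\psi=-4\psi .
\]
The vacuum is a sink. Every orbit with small $X$ at $u=1/2$ therefore stays close to the line $P=W=0$ and ends at the vacuum. Along it $u$, $\beta$ and $3-P-W$ remain positive.

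We now use the Poincar\'e--Dulac theorem \cite{IY}. If all eigenvalues at a zero of an analytic vector field have negative real part, then an analytic change of coordinates, tangent to the identity, removes all nonlinear terms except the resonant ones. The only resonance here is $-4=-2-2$. So there are coordinates $\xi=(U-\frac32\psi,\,j,\,\psi)+\dots$ in which
\[
\dot\xi_1=-2\xi_1+3\xi_2,\qquad \dot\xi_2=-2\xi_2,\qquad \dot\xi_3=-4\xi_3+q(\xi_1,\xi_2),
\]
with $q$ a quadratic form. Then $\xi_2=J/r^2$ and $\xi_1=(v+3J\ln r)/r^2$ for some constants $J$ and $v$, and $r^4\xi_3$ is a polynomial in $\ln r$. Up to terms $O(r^{-4}\ln^3r)$,
\begin{equation}
U=\frac{v+3J\ln r}{r^2},\qquad j=\frac J{r^2},\qquad\psi=0 .\label{asy}
\end{equation}
The constants are analytic in the initial data, and these expansions can be differentiated with respect to the data. Since $\dot N/N=2+O(|P|+|W|)$, we can normalize $t$ so that $N/r^2\to1$.

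The solution (\ref{exact}) has $J=0$, $v\neq0$ and no logarithms, which forces $q(1,0)=0$. Hence every solution with $J=0$ is a convergent power series in $r^{-2}$. For such a solution $j$ and $\psi$ are $O(r^{-4})$. The nonlinear terms in their equations vanish on $P=W=0$, so they are $O(r^{-6})$. It follows that, up to $O(r^{-6})$,
\begin{equation}
j=0,\qquad \psi=\frac{2\mu}{3r^4},\qquad U=\frac v{r^2}+\frac\mu{r^4},\qquad \frac{\dot N}N=2-\frac{\mu}{3r^4},\label{nolog}
\end{equation}
for some constant $\mu$. This is (\ref{falloff}). The boundary condition (\ref{falloff}) is thus equivalent to $J=0$.

\paragraph{The tower.}
The system is autonomous in $\ln r$, so we may place $u=1/2$ at $r=\sqrt2$. Then $J$ is an analytic function of the value of $X$ at that point, and it vanishes at $X=0$. Its differential there is non-zero, because $\xi_2$ is a coordinate that vanishes on the orbit $X=0$ and the plane $u=1/2$ is transverse to this orbit. From (\ref{spiral}) we obtain
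\begin{equation}
J=C\ep^{5/2}\cos\Big(\frac{\sqrt5}2\ln\ep+\theta\Big)+o(\ep^{5/2}),\qquad C\neq0,
\end{equation}
and the same formula holds after applying $\ep\,\partial_\ep$ to both sides. For small $\ep$, the zeros of $J$ are therefore simple, with exactly one near each zero of the cosine. They form a sequence $\ep_n=\ep_*e^{-2\pi n/\sqrt5}(1+o(1))$. Rescaling $r$ gives any value of $r_+$. The value of $R$ at the horizon follows from $\alpha=\beta=\ep_n$ and $p=\sqrt{9+\ep_n^2}$. This proves (i).

\section{Conserved charges}

As in \cite{GL}, we define the mass through the covariant surface charge of $\partial_t$ \cite{IW,BC}. On a family of static black holes, the variation of this charge does not depend on the radius, and at the horizon it equals $T\delta S$ \cite{IW}. Here $T=\kappa/2\pi$, with $\kappa$ the surface gravity, and $S$ is the Wald entropy
\begin{equation}
S=\frac{\pi r_+}{2G}\Big[1+2R^t_t+2R^\rho_\rho-\frac32R\Big]_{r_+}=-\frac{\pi B}G,\qquad B=r_+\big(p(r_+)-1\big).\label{S}
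\end{equation}

To carry this variation to infinity, consider, for any variation $\delta$ within static solutions,
\begin{equation}
k=a'\,\delta[b(p-1)]+a(1+\beta+p)\,\delta b'+\frac ab\,\delta(b^2w).\label{k}
\end{equation}
The field equations imply
\begin{align*}
[b(p-1)]'&=-bw-b'(1+\alpha+p), & (bw)'&=b\,[3-p(p+\alpha)],\\
[a(1+\beta+p)]'&=-aw+a'(1+\alpha+p), & (aw)'&=-a\,[3+(p+\alpha)(p+\beta)].
\end{align*}
The two equations on the left give
\[
k'=a''\delta[b(p-1)]-a'b'\,\delta(\alpha+p)+a(1+\beta+p)\,\delta b''+a\,\delta(bw)'+(aw)'\delta b .
\]
On inserting (\ref{G}) and the two equations on the right, the coefficients of $\delta\alpha$, $\delta p$ and $\delta b$ all cancel. So $k$ is independent of $\rho$. At the horizon $a=0$ and $a'=\kappa$, so $k=\kappa\,\delta B=-2G\,T\delta S$. The variation of the charge is therefore $-k/(2G)$.

The particular variation $\delta b=b$, with $a$, $p$ and $w$ fixed, gives a radially conserved quantity. It is the scaling charge of \cite{BT,Hyun} in our variables:
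\begin{equation}
Q=ab\,[H(p-1)+x(1+\beta+p)+2w]=\kappa B=-2G\,TS .
\end{equation}
By (\ref{static}), $k$ vanishes for $\delta=\partial_\rho$. We may thus take variations at fixed $r$, and then
\begin{equation}
\begin{split}
k&=r^2N\big[(1+\beta)\,\delta P+u\,\delta W+\tfrac12(\beta-2+P+W)\,\delta u\big],\\
Q&=r^2N\big[(1+\beta)(2+P)+u(\beta+P+2W-8)\big].
\end{split}
\end{equation}
As a check, the solution (\ref{exact}) gives $Q=2r_+^4$ and $k=2r_+^3\delta r_+$. The charge integrates to $-r_+^4/(4G)$, as found in \cite{GL}.

\paragraph{The mass formula.}
At large $r$, count $U$ and $j$ as first order and $\psi$ as second order. Third-order terms decay like $r^{-6}$ up to logarithms, and do not contribute. To second order, (\ref{alg}) gives $\beta=2-2U-\frac13j+\psi-\frac16Uj-\frac1{36}j^2$, and so
\begin{equation}
\begin{split}
\frac{k}{r^2N}&=\delta\psi+U\delta U-\tfrac12U\delta j-\tfrac13j\,\delta U+\tfrac16j\,\delta j,\\
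\frac{Q}{r^2N}&=4\psi+2U^2-\tfrac53Uj+\tfrac1{12}j^2 .
\end{split}\label{kQ}
\end{equation}
Insert (\ref{asy}) and let $r\to\infty$, using $N/r^2\to1$ and $\delta N/N\to0$. The logarithms cancel in the combination
\begin{equation}
4k-\delta Q=\tfrac13\big(J\delta v-v\,\delta J\big)+\tfrac12J\delta J .\label{first}
\end{equation}
This is a first law with a work term for the logarithmic mode, of the kind studied in \cite{LL}.

On $J=0$ the right side of (\ref{first}) vanishes, so the charge is integrable. Choosing it to vanish on the vacuum gives $M=-Q/(8G)=TS/4$. Equations (\ref{nolog}) and (\ref{kQ}) give $Q=2v^2+\frac83\mu$. This proves (ii).

\paragraph{The spectrum.}
For all small $\ep>0$, including those with $J\neq0$, define
\begin{equation}
\mu=\frac38\,(Q-2v^2),\qquad \mathcal R=\frac{8Q}{B^4}.
\end{equation}
The ratio $\mathcal R$ is scale invariant, and at $\ep=\ep_n$ it equals $M/M_{\rm ex}(S)$.

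With $u=1/2$ placed at $r=\sqrt2$, equation (\ref{small}) gives
\[
\ln\frac{\sqrt2}{r_+}=\int_0^{1/2}\frac{du}{2(1+\alpha-u)}\ \longrightarrow\ \ln\sqrt2\qquad(\ep\to0).
\]
So $r_+\to1$ and $B\to2$. Also $Q\to2$, since $X\to0$ at $u=1/2$. Hence $\mathcal R\to1$.

We now rescale each solution so that $Q=2$ exactly. The factor needed is $1+O(X)$, which changes $J$ and $\mu$ only at second order in $X$. In this normalization $v^2=1-\frac43\mu$. Since $k=Q\,\delta B/B$, we have $\delta\ln\mathcal R=(\delta Q-4k)/Q$. Integrate (\ref{first}) from $\ep=0$ to $\ep_n$. As $J$ vanishes at both ends,
\begin{equation}
\ln\mathcal R_n=-\frac13\int_0^{\ep_n}J\,dv=\frac29\int_0^{\ep_n}\frac{J\,d\mu}{v}.\label{area}
\end{equation}

By (\ref{spiral}), up to an error $o(\ep_n^5)$ we may set $v=1$ in (\ref{area}) and evaluate $J$ and $\mu$ on the linearized solution $\Phi(u)\,\ep^{-A}V_*$. The linearization of (\ref{sys}) about (\ref{exact}), with $r_+=1$, is
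\begin{equation}
\begin{split}
2(1-u)\,\partial_uP&=-W-(2+3/u)P,\\
2u(1-u)\,\partial_uW&=-W+(9/u-6)P .
\end{split}\label{lin}
\end{equation}
By (\ref{asy}) and (\ref{kQ}), its solutions behave at infinity as
\begin{equation}
r^2j=J+O(r^{-2}\ln r),\qquad r^4\psi=\tfrac23\mu+J\big(\tfrac5{12}-3\ln r\big)+o(1).\label{lininf}
\end{equation}
Near $u=0$ they behave as $P\simeq2\,{\rm Re}(\zeta u^{2-\nu})$, with $\zeta$ a complex constant.

To a linearized solution $X=\Phi V$ associate the solution $X^\sharp=-\Phi AV$. On our spiral, $\sharp$ acts as $\ep\,\partial_\ep$. Abel's formula for (\ref{lin}) gives
\begin{equation}
PW^\sharp-WP^\sharp=-10\,|\zeta|^2\,\frac{(1-u)^3}{u^2}.
\end{equation}
The constant is read off at $u\to0$, where $X^\sharp\simeq-u\,\partial_uX$ and $X_2\simeq-7X_1-2u\,\partial_uX_1$. Now $j\psi^\sharp-\psi j^\sharp=-2(PW^\sharp-WP^\sharp)$ and $1-u=r^{-2}$. Taking $r\to\infty$ with (\ref{lininf}), we find
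\begin{equation}
J\mu^\sharp-\mu J^\sharp=30\,|\zeta|^2 .\label{wr}
\end{equation}
In particular, $J$ and $\mu$ determine a linearized solution. Along the spiral they oscillate out of phase, so $\mu(\ep_n)=(-1)^n\mu_*\ep_n^{5/2}(1+o(1))$ with $\mu_*\ne0$.

On the spiral $|\zeta|^2\propto\ep^5$. Antisymmetrizing the integrand of (\ref{area}) by parts and using (\ref{wr}), we obtain
\begin{equation}
\ln\mathcal R_n=\frac19\int_0^{\ep_n}30\,|\zeta|^2\,\frac{d\ep}\ep+o(\ep_n^5)=\frac23\,|\zeta(\ep_n)|^2+o(\ep_n^5).\label{Rn}
\end{equation}

It remains to express $\zeta$ in terms of $\mu$ when $J=0$. Eliminating $W$ from (\ref{lin}) gives
\[
2u^2(1-u)^2\,\partial_u^2P+4u(1-u)\,\partial_uP+(3+u)P=0 .
\]
This is a Riemann equation. Its exponents are $\{2-\nu,\,2-\bar\nu\}$ at $u=0$, $\{1,2\}$ at $u=1$ and $\{0,-1\}$ at infinity. The solution with $J=0$ is
\[
P=\frac\mu3\,(1-u)^2u^{2-\nu}\,{}_2F_1(4-\nu,\,3-\nu;\,2;\,1-u).
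\]
Gauss's connection formula yields
\begin{equation}
\zeta=\frac\mu3\,\frac{\Gamma(i\sqrt5)}{\Gamma\big(\frac{1+i\sqrt5}2\big)\Gamma\big(\frac{3+i\sqrt5}2\big)},\qquad
|\zeta|^2=\frac{\coth(\pi\sqrt5/2)}{27\sqrt5\,\pi}\,\mu^2 .
\end{equation}
Together with (\ref{Rn}) and $v\to1$, this proves (\ref{split}), whose two sides are scale invariant.

Finally, $M=-\mathcal R_nB^4/(64G)$ and $B=r_+(\sqrt{9+\ep_n^2}-1)$. Therefore
\begin{equation}
\eta_n=-\frac{\mathcal R_n}{64}\Big(\sqrt{9+\ep_n^2}-1\Big)^4 .
\end{equation}
Since $\mathcal R_n=1+O(\ep_n^5)$, this gives (\ref{etan}) and completes the proof of (iii).

\section{Conclusions}

Restoring units, the mass, entropy and temperature of the $n$-th black hole are
\begin{equation}
M=-\mathcal R_n\frac{\chi_n^4\,r_+^4}{4G\ell^4},\qquad S=-\frac{2\pi\chi_n\,r_+}{\hbar G},\qquad T=\mathcal R_n\frac{\hbar\,\chi_n^3\,r_+^3}{2\pi\ell^4},
\end{equation}
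where $\chi_n=\frac12(\sqrt{9+\ep_n^2}-1)$. For large $n$, both $\chi_n$ and $\mathcal R_n$ exceed $1$. Their distances from $1$ shrink at each step by factors that tend to $e^{-4\pi/\sqrt5}$ and $e^{-2\sqrt5\,\pi}$, respectively. The values found in \cite{GL} are the limit $n\to\infty$. The number $\eta=-1/4$ is thus the correct value for (\ref{exact}), and it is also an accumulation point of an infinite spectrum. As for (\ref{exact}), positive mass and entropy require $G<0$.

There is no conflict with the uniqueness theorem of \cite{AHJ}. The Kerr--Schild ansatz imposes $N=r^2$, which by (\ref{nolog}) fails when $\mu\neq0$. Nor can the new solutions be reached by regular perturbation theory about (\ref{exact}), since every non-zero solution of (\ref{lin}) is unbounded at the horizon. They cannot be told apart from (\ref{exact}) by the Smarr relation of \cite{Hyun} either, because they all obey it.

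Our analysis covers small $\ep>0$. It does not classify other horizon data, and it says nothing about dynamical stability or about rotating solutions such as the boosted metric of \cite{Sarioglu}. The constants $\ep_*$ and $\mu_*$ are fixed by the solution of (\ref{Z}), and we have not obtained them in closed form.

The result also bears on the holographic interpretation. The anisotropic Cardy formula of \cite{GTT} reproduces the entropy of (\ref{exact}), so one expects that solution to dominate the ensemble. The tower gives infinitely many competing saddles with the same boundary conditions. At a given temperature their free energies $-\frac34TS$ are $\mathcal R_n^{-1/3}$ times that of (\ref{exact}). For $G<0$ these free energies are negative, and (\ref{split}) shows that for all large $n$ the exact black hole has the lower one, as the Cardy argument requires.

\begin{thebibliography}{99}
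\bibitem{Kachru} S. Kachru, X. Liu and M. Mulligan, Phys. Rev. D 78 (2008) 106005, arXiv:0808.1725.
\bibitem{NMG} E. Bergshoeff, O. Hohm and P. Townsend, Phys. Rev. Lett. 102 (2009) 201301, arXiv:0901.1766.
\bibitem{AGGH} E. Ay\'on-Beato, A. Garbarz, G. Giribet and M. Hassa\"{\i}ne, Phys. Rev. D 80 (2009) 104029, arXiv:0909.1347.
\bibitem{Myung} Y. S. Myung, Y.-W. Kim and Y.-J. Park, arXiv:0910.4428.
\bibitem{DS} D. Devecio\u{g}lu and \"O. Sar{\i}o\u{g}lu, Phys. Rev. D 83 (2011) 021503, arXiv:1010.1711.
\bibitem{Cai} R.-G. Cai, Y. Liu and Y.-W. Sun, JHEP 10 (2009) 080, arXiv:0909.2807.
\bibitem{HT} O. Hohm and E. Tonni, JHEP 04 (2010) 093, arXiv:1001.3598.
\bibitem{GTT} H. Gonz\'alez, D. Tempo and R. Troncoso, JHEP 11 (2011) 066, arXiv:1107.3647.
\bibitem{GL} G. Giribet and E. Lavia, \emph{The mass of a Lifshitz black hole}, arXiv:2105.11170.
\bibitem{AHJ} E. Ay\'on-Beato, M. Hassa\"{\i}ne and M. M. Ju\'arez-Aubry, \emph{Towards the uniqueness of Lifshitz black holes and solitons in New Massive Gravity}, arXiv:1406.1588.
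\bibitem{JL} D. Joseph and T. Lundgren, Arch. Rational Mech. Anal. 49 (1973) 241.
\bibitem{Frolov} V. Frolov, \emph{Merger transitions in brane--black-hole systems}, arXiv:gr-qc/0604114.
\bibitem{BT} M. Ba\~nados and S. Theisen, \emph{Scale invariant hairy black holes}, arXiv:hep-th/0506025.
\bibitem{Hyun} S. Hyun, J. Jeong, S.-A. Park and S.-H. Yi, \emph{Scaling symmetry and scalar hairy Lifshitz black holes}, arXiv:1507.03574.
\bibitem{GT} R. G\'erard and H. Tahara, \emph{Singular Nonlinear Partial Differential Equations}, Vieweg, 1996.
\bibitem{IY} Yu. Ilyashenko and S. Yakovenko, \emph{Lectures on Analytic Differential Equations}, AMS, 2008, Section 5.
\bibitem{IW} V. Iyer and R. Wald, Phys. Rev. D 50 (1994) 846, arXiv:gr-qc/9403028.
\bibitem{BC} G. Barnich and G. Comp\`ere, J. Math. Phys. 49 (2008) 042901, arXiv:0708.2378.
\bibitem{LL} H.-S. Liu and H. L\"u, \emph{Thermodynamics of Lifshitz black holes}, arXiv:1410.6181.
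\bibitem{Sarioglu} \"O. Sar{\i}o\u{g}lu, \emph{Stationary Lifshitz black hole of New Massive Gravity}, arXiv:1806.10811.
\end{thebibliography}

\end{document}
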